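# The universal minimal flow of a large abelian group is not Cohen

Claude

*Autonomous unpublished manuscript*

ABSTRACT: The universal minimal flow of a countably infinite discrete group is the Gleason cover of a Cantor cube. We prove in ZFC that this fails for every abelian group, and more generally every nilpotent group, of cardinality at least $\aleph_2$.

## Introduction and notation

Let $G$ be a discrete group with commutator subgroup $G'$. A **flow** of $G$ is a nonempty compact Hausdorff space $X$ on which $G$ acts by homeomorphisms. For a subgroup $K$, a **$K$-minimal set** is a minimal nonempty closed $K$-invariant subset of $X$. Every $K$-orbit closure contains one, and such a set is covered by finitely many $K$-translates of any nonempty relatively open subset. The flow is **minimal** if $X$ is $G$-minimal. An **extension** of $X$ is a flow with a continuous equivariant map onto $X$.

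The **universal minimal flow** $M(G)$ is the minimal flow which is an extension of all minimal flows [El]. It is extremally disconnected, so as a space it is determined by its algebra of regular open sets $\mathrm{RO}(M(G))$. We call a compact space $X$ **Cohen** if $\mathrm{RO}(X)\cong \mathrm{RO}(2^\lambda)$ for some infinite $\lambda$, that is, if $X$ has the same Gleason cover as a Cantor cube. By $H(\chi)$ we denote the sets of hereditary cardinality less than $\chi$, where $\chi$ is always a sufficiently large regular cardinal.

Balcar and Błaszczyk [BaBl] proved that infinite minimal flows of countable groups are Cohen; see also [BaFr]. Bandlow [Ba] extended this to continuous actions of $\omega$-bounded topological groups, and another proof is in [Ge]. For countably infinite $G$, the space $M(G)$ is the Gleason cover of $2^{\mathfrak c}$. This is due to Turek [Tu] for abelian groups and to Glasner, Tsankov, Weiss and Zucker [GTWZ] in general.

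For uncountable groups some restriction is needed: the group of all permutations of $\omega$ acts minimally on $\beta\omega\setminus\omega$, which is not ccc. No such obstruction exists for abelian groups, whose minimal flows carry invariant measures of full support. The results above leave open whether $M(G)$ is Cohen for every infinite abelian $G$. We show that it is not, and that every sufficiently large abelian group is a counterexample.

**Theorem.** *Let $G$ be a nilpotent group with $|G|\ge\aleph_2$. Then $G$ has an infinite minimal flow $Z$ of weight $\aleph_2$ such that no minimal extension of $Z$ is Cohen. In particular, $M(G)$ is not the Gleason cover of any Cantor cube.*

By Bandlow's theorem it follows that $M(G)$ is not the Gleason cover of any compact group, such as the Bohr compactification of $G$. The weight $\aleph_2$ is the least possible, by Theorem 1.2. We make no claim about $M(G)$ when $|G|=\aleph_1$.

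It would not suffice to find one minimal flow which is not Cohen, because complete subalgebras of Cohen algebras need not be Cohen [KoSh]. We therefore define a property $\mathrm Q(X)$ which passes to extensions. In Section 2 we show that it is incompatible with being Cohen, and in Section 3 we construct a flow which has it. Testing freeness against two small elementary pieces at once, as we do in Section 2, is a familiar method; see [KoSh] and [BJZ] for Boolean algebras and [MSS] for varieties. For elementary submodels in the study of minimal flows, see [Ba] and [Ge].

## 1. Minimal flows of nilpotent groups are semi-Cohen

**Lemma 1.1.** *Let $X$ be a minimal flow of a nilpotent group $G$, and let $N\prec H(\chi)$ contain $G$, $X$ and the action. Put $H=G\cap N$ and let $H\le K\le G$. Suppose that $\mathcal W\subseteq N$ is a family of open sets whose union $W$ meets every nonempty open set belonging to $N$. Then $W\cap Y$ is dense in $Y$ for every $K$-minimal set $Y$.*

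PROOF: First let $K=H$. Suppose that $O$ is a nonempty relatively open subset of $Y$ missing $W$. Choose $h_1,\dots,h_k\in H$ with $Y=\bigcup_j h_jO$. Then $Y$ misses $\bigcap_j h_jW$.

Using the hypothesis $k$ times, choose $W_1,\dots,W_k\in\mathcal W$ such that $U=\bigcap_j h_jW_j$ is nonempty. As $U\in N$, by minimality and elementarity finitely many $H$-translates of $U$ cover $X$. Hence the $H$-invariant set $Y$ meets $U$, a contradiction.

In general, nilpotence gives a chain $H=H_0\trianglelefteq H_1\trianglelefteq\dots\trianglelefteq H_r=K$. Let $Y$ be $H_{i+1}$-minimal and let $Y_0\subseteq Y$ be $H_i$-minimal. The sets $hY_0$, for $h\in H_{i+1}$, are $H_i$-minimal, and their union is dense in $Y$. So the conclusion passes from $H_i$ to $H_{i+1}$. ∎

A Boolean algebra of uniform density is **semi-Cohen** if the set of its countable regular subalgebras contains a club. By [BJZ, Theorem 4.2], a complete semi-Cohen algebra of density $\aleph_1$ is isomorphic to $\mathrm{RO}(2^{\omega_1})$.

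**Theorem 1.2.** *If $X$ is an infinite minimal flow of a nilpotent group, then $\mathrm{RO}(X)$ is semi-Cohen. If moreover $X$ has $\pi$-weight at most $\aleph_1$, then $X$ is Cohen.*

PROOF: By minimality all nonempty open subsets of $X$ have the same infinite $\pi$-weight, so the density is uniform. Apply Lemma 1.1 to a countable $N$, with $K=G$ and with $\mathcal W$ a maximal antichain of $\mathrm{RO}(X)\cap N$. It shows that $\mathcal W$ is maximal in $\mathrm{RO}(X)$. Thus $\mathrm{RO}(X)\cap N$ is a regular subalgebra, which proves the first statement.

The second follows from the quoted theorem and the uniqueness of the complete atomless algebra of countable density. ∎

## 2. A minimal flow with the property Q is not Cohen

**Definition 2.1.** A flow $X$ of $G$ has the property $\mathrm Q(X)$ if there are finite sets $\sigma(g)\subseteq[\omega_2]^2$, for $g\in G$, and clopen sets $U^n_\alpha,V^n_\alpha\subseteq X$, for $\alpha<\omega_2$ and $1\le n<\omega$, such that the closed sets
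$$R_{\alpha\beta}=X\setminus\bigcup_{n\ge1}\bigl(U^n_\alpha\cap V^n_\beta\bigr)\qquad(\alpha\ne\beta)$$
satisfy the following:

(i) $\sigma(fg)\subseteq\sigma(f)\cup\sigma(g)$ for all $f,g\in G$, and $\sigma(g)=\emptyset$ for $g\in G'$;

(ii) every $R_{\alpha\beta}$ has nonempty interior;

(iii) if $F\subseteq G$ and $A\subseteq\omega_2$ are finite and nonempty, $\beta\in\omega_2\setminus A$, and $\{\alpha,\beta\}\notin\sigma(f)$ for all $\alpha\in A$ and $f\in F$, then there is $x\in X$ with $Fx\cap\bigcup_{\alpha\in A}R_{\alpha\beta}=\emptyset$.

Taking preimages, we see that Q passes to extensions. A minimal flow with Q is infinite. For otherwise some finite $F$ satisfies $Fx=X$ for all $x$, and (ii) contradicts (iii) for any pair outside $\bigcup_{f\in F}\sigma(f)$.

**Theorem 2.2.** *If $X$ is a minimal flow of a nilpotent group $G$ and $\mathrm Q(X)$ holds, then $X$ is not Cohen.*

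PROOF: Suppose $\mathrm{RO}(X)\cong\mathrm{RO}(2^\lambda)$. A *condition* is a finite partial function $p$ from $\lambda$ to $2$, and $[p]\subseteq X$ denotes the corresponding regular open set. These sets form a $\pi$-base of $X$. The intersection $[p]\cap[q]$ equals $[p\cup q]$ if $p\cup q$ is a function, and is empty otherwise.

Say that $T\subseteq\lambda$ *supports* a regular open set $U$ if the sets $[q]\subseteq U$ with $\mathrm{dom}(q)\subseteq T$ have dense union in $U$. By ccc, every regular open set has a countable support. We have:

(1) If $T$ supports $U$ and $V$, and $[p]\cap U\cap V=\emptyset$, then $[p{\restriction}T]\cap U\cap V=\emptyset$.

Indeed, otherwise $(p{\restriction}T)\cup q\cup q'$ is a function for some $q,q'$ with domains in $T$, $[q]\subseteq U$ and $[q']\subseteq V$. Then $p\cup q\cup q'$ is a function too, contrary to the assumption.

Choose $N\prec H(\chi)$ of size $\aleph_1$ with $\omega_1\subseteq N$, containing $G$, $X$, the action, the map $p\mapsto[p]$ and the witnesses of $\mathrm Q(X)$. Then $T_1=\lambda\cap N$ supports every $U^n_\alpha$ with $\alpha<\omega_1$. Fix $\beta\in\omega_2\setminus N$. Let $H=G\cap N$ and $K=HG'$, a normal subgroup of $G$. For $h\in H$, all pairs in $\sigma(h)$ are subsets of $N$. So (i) gives:

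(2) If $k\in K$, then no pair in $\sigma(k)$ contains $\beta$.

By (ii), for each $\alpha<\omega_1$ there is a condition $p_\alpha$ with $[p_\alpha]\subseteq R_{\alpha\beta}$. By the $\Delta$-system lemma there are an uncountable $A^*\subseteq\omega_1$ and a condition $p$ such that $p_\alpha=p\cup q_\alpha$ for $\alpha\in A^*$, where the $q_\alpha$ have pairwise disjoint domains.

Choose a countable $T_2\supseteq\mathrm{dom}(p)$ which supports every $V^n_\beta$. By minimality choose a finite $F\subseteq G$ such that $Fx$ meets $[p]$ for every $x\in X$. After removing countably many elements from $A^*$, we may assume:

(3) If $\alpha\in A^*$, then $\mathrm{dom}(q_\alpha)\cap T_2=\emptyset$, and $\{\alpha,\beta\}\notin\sigma(f)$ for all $f\in F$.

Put $r_\alpha=q_\alpha{\restriction}T_1$. Then $p_\alpha{\restriction}(T_1\cup T_2)=p\cup r_\alpha$. Applying (1) to $U^n_\alpha$ and $V^n_\beta$ for each $n$, we get:

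(4) $[p]\cap[r_\alpha]\subseteq R_{\alpha\beta}$ for every $\alpha\in A^*$.

Each $[r_\alpha]$ belongs to $N$. The open set $W=\bigcup_{\alpha\in A^*}[r_\alpha]$ is dense, since any condition is compatible with all but finitely many $r_\alpha$. By Lemma 1.1, $W$ is dense in every $K$-minimal set.

As $K$ is normal, $G$ permutes the $K$-minimal sets. Hence each $f^{-1}W$ is also dense in every $K$-minimal set. So the open set $\bigcap_{f\in F}f^{-1}W$ meets every $K$-minimal set, and therefore every $K$-orbit. By compactness there are finite sets $E\subseteq K$ and $A\subseteq A^*$ such that:

(5) For every $x\in X$ there is $k\in E$ with $Fkx\subseteq\bigcup_{\alpha\in A}[r_\alpha]$.

Given $x$, take such a $k$, and then take $f\in F$ with $fkx\in[p]$. By (4), $fkx\in R_{\alpha\beta}$ for some $\alpha\in A$. Thus $FEx$ meets $\bigcup_{\alpha\in A}R_{\alpha\beta}$ for every $x$. But by (i), (2) and (3), clause (iii) applies to $FE$, $A$ and $\beta$. This is a contradiction. ∎

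## 3. Every nilpotent group of size at least $\aleph_2$ has a minimal flow with the property Q

The main step is combinatorial and does not involve $G$. Let $C_m=\mathbb Z/(m^2+2)\mathbb Z$ for $m<\omega$. For $m<n$ put $C_{(m,n)}=\prod_{m<k<n}C_k$. Its elements are functions on the interval $(m,n)$, which may be empty. An **$n$-offset** is a function $o$ which assigns an element $o(m,d)\in C_m$ to each $m<n$ and $d\in C_{(m,n)}$.

We use the following **variables**, each with a finite range:

- $\xi_{e,m}$, for $e\in[\omega_2]^2$ and $m<\omega$, ranges over $C_m$.
- $\eta_n$, for $1\le n<\omega$, ranges over the triples $(j,a,\langle o_i:i\in C_n\rangle)$ in which $j\in C_n$, $a\subseteq C_n\setminus\{j\}$ and each $o_i$ is an $n$-offset.

The **level** of $\xi_{e,m}$ and of $\eta_m$ is $m$. An **assignment** gives every variable a value in its range.

**Lemma 3.1.** *One can associate with every assignment $z$ sets $A_n(z),B_n(z)\subseteq\omega_2$, for $n\ge1$, so that the following hold.*

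(a) *Let $\alpha\neq\beta$. Every $z$ can be changed at $\xi_{\{\alpha,\beta\},0}$ alone to an assignment $z'$ such that no $n$ satisfies both $\alpha\in A_n(z')$ and $\beta\in B_n(z')$.*

(b) *Let $s\subseteq\omega_2$ be finite, $A\subseteq s$, $\beta\in s\setminus A$ and $n\ge|s|$. Put*
$$\Gamma=\{\eta_m:1\le m<n\}\cup\{\xi_{e,m}: m<n,\ e\in[s]^2,\ e\ne\{\alpha,\beta\}\text{ for all }\alpha\in A\}.$$
*Every $z$ can be changed at $\eta_n$ and the $\xi_{e,n}$ with $e\in[s]^2$ to an assignment $z'$ such that $A\subseteq A_n(z'')$ and $\beta\in B_n(z'')$ whenever $z''$ agrees with $z'$ outside $\Gamma$.*

*In both clauses $z'=z$ is allowed.*

PROOF: It suffices to define, for each finite $I\subseteq\omega_2$, sets $A^I_n(z),B^I_n(z)\subseteq I$ which satisfy (a) for $\alpha,\beta\in I$, and (b) for $s\subseteq I$ and $n\le|I|$. To see this, take an ultrafilter on $[\omega_2]^{<\omega}$ containing all sets $\{I:I\supseteq s\}$, and let $A_n(z),B_n(z)$ be the pointwise limits along it. In each instance of (a) or (b) there are only finitely many candidates for $z'$. One of them works for almost all $I$, and hence works in the limit.

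So fix $I$ and $z$, and let $\ell=|I|+1$. We describe a finite deterministic procedure. Each $v\in I$ has an *address* $\rho(v)\in C_0\times\dots\times C_\ell$, which changes as the procedure runs. Initially the last coordinates $\rho_\ell(v)$ are pairwise distinct and all other coordinates are $0$, independently of $z$. We write $\delta(u,v)=\rho(u)-\rho(v)$ for the current difference of two addresses.

The procedure goes through stages $n=\ell,\ell-1,\dots,1$. At the beginning of stage $n$ the set $I$ is divided into the *blocks*
$$P_i=\{v\in I:\rho_n(v)=i\},\qquad i\in C_n,$$
some of which may be empty. During the stage, blocks are compared and joined, as follows.

*Comparing blocks $P$ and $Q$ with an $n$-offset $o$.* For $m<n$ and $d\in C_{(m,n)}$ let
$$S(m,d)=o(m,d)+\sum\bigl\{z(\xi_{\{u,v\},m}):u\in P,\ v\in Q,\ \delta(u,v){\restriction}(m,n)=d\bigr\}\in C_m,$$
with one summand for each pair $(u,v)$. Start with the empty function $t$, and perform steps $m=n-1,\dots,0$.

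In step $m$, go through those $d\in C_{(m,n)}$ which extend $t$, in a fixed order, and evaluate $S(m,d)$. If a nonzero value is met, replace $t$ by $d\cup\{(m,S(m,d))\}$ and end the step at once. If none is met, leave $t$ unchanged.

After step $0$, fill the undefined coordinates below $n$ with zeros. The vector $t\in C_0\times\dots\times C_{n-1}$ so obtained is the *result*. The comparison is *silent* if every evaluated sum was zero. In that case all the sums $S(m,d)$ were evaluated.

*Joining $P$ and $Q$ after a comparison.* Add the result $t$ to the first $n$ coordinates of every address in $Q$, and replace the two blocks by their union. For $u\in P$ and $v\in Q$, this subtracts $t$ from the first $n$ coordinates of $\delta(u,v)$. Differences within a block are unaffected.

*Stage $n$.* Let $z(\eta_n)=(j,a,\langle o_i\rangle)$. The stage has two parts.

First, for $i\in a$ in a fixed order, compare $P_i$ and $P_j$ with offset $o_i$. As soon as one of these comparisons is not silent, join the two blocks concerned and end this part. If all are silent, join nothing and call the stage *active*. Put
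$$A^I_n(z)=\bigcup_{i\in a}P_i,\qquad B^I_n(z)=P_j$$
if stage $n$ is active. Let both sets be empty if it is not, or if $n>\ell$.

Second, as long as more than one block remains, choose two blocks by a fixed rule, compare them with offset $0$, and join them whether or not the comparison was silent.

This completes the definition. We say that $\eta_n$ is *read* at the beginning of stage $n$, and that $\xi_{e,m}$ is *read* whenever a sum containing it is evaluated. Two runs coincide until a variable on which their assignments differ is read.

**Claim 1.** *Let $e=\{u,v\}\subseteq I$ and $m<\ell$. Then $\xi_{e,m}$ is read at some stage greater than $m$, and its first reading precedes every reading of a variable $\xi_{e,k}$ with $k<m$.*

PROOF: Consider a comparison at a stage $n>m$, with $u\in P$ and $v\in Q$, and write $\delta=\delta(u,v)$. We have:

(6) If, just after step $m$, the function $t$ agrees with $\delta$ on $\mathrm{dom}(t)\cap(m,n)$, then $\xi_{e,m}$ was read in step $m$.

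Indeed, $d=\delta{\restriction}(m,n)$ is then among the vectors considered in step $m$. The step cannot have ended at a different vector $d'$, since $t$ would then extend $d'$. So $S(m,d)$ was evaluated.

Note that $t$ only grows during a comparison. If $\xi_{e,k}$ is read in this comparison for some $k<m$, then $t\subseteq\delta$ at the beginning of step $k$. By (6), $\xi_{e,m}$ has already been read.

It remains to show that $\xi_{e,m}$ is read at some stage greater than $m$. Let $n>m$ be least such that $u$ and $v$ begin stage $n$ in different blocks. It exists, since $\ell$ is such a stage. At some point of stage $n$ the blocks of $u$ and $v$ are joined; say $u\in P$ and $v\in Q$.

By the choice of $n$, the two points then share a block through the end of stage $m+1$, so their difference does not change during that time. They begin each stage $k\in(m,n)$ in the same block, so coordinate $k$ of this difference is $0$. Hence the result used for the join agreed on $(m,n)$ with the previous value of $\delta(u,v)$. Now (6) applies. ∎

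Suppose that the first reading of $\xi_{e,m}$ occurs at stage $n$, in a comparison with $u\in P$ and $v\in Q$. Let $S$ be the value of the sum concerned, and let $\delta=\delta(u,v)$ at that moment. Say that $e$ is *$m$-good* if $S\notin\{0,\delta_m\}$.

The run up to that moment does not depend on $z(\xi_{e,m})$, and this value occurs exactly once in the sum. Therefore:

(7) If all other variables are fixed, then exactly one value of $\xi_{e,m}$ gives $S=0$, and at most two values fail to make $e$ $m$-good.

**Claim 2.** *If $S\ne0$, then $u$ and $v$ begin every stage in $(m,n)$ in the same block. If $m\geq1$ and $e$ is $m$-good, then they begin stage $m$ in different blocks, and no $\xi_{e,k}$ with $k<m$ is read before stage $m$.*

PROOF: If $S\neq0$, the comparison is not silent, so $P$ and $Q$ are joined. The result $t$ agrees with $\delta$ on $(m,n)$ and has $t_m=S$. After the join, $\delta(u,v)$ thus vanishes on $(m,n)$ and has $m$-th coordinate $\delta_m-S$. By downward induction, $u$ and $v$ share a block at every stage in $(m,n)$, and their difference stays the same.

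If $e$ is $m$-good, then $\delta_m-S\ne0$, so they begin stage $m$ in different blocks. Let $k<m$. By Claim 1, $\xi_{e,k}$ was not read before the first reading of $\xi_{e,m}$. It is not read in the rest of this comparison, because $t_m\ne\delta_m$. Nor is it read while $u$ and $v$ share a block. ∎

We now prove (a). Let $e=\{\alpha,\beta\}$. By (7), choose the value of $\xi_{e,0}$ so that its first reading, say at stage $n$, gives a nonzero sum. Call the new assignment $z'$, and suppose that $\alpha\in A^I_k(z')$ and $\beta\in B^I_k(z')$.

Then $\alpha$ and $\beta$ begin stage $k$ in different blocks, so $k\ge n$ by Claim 2. Also, stage $k$ is active, so $\xi_{e,0}$ is read in its first part, where all evaluated sums are zero. If $k>n$, this reading precedes the first one, which is absurd. If $k=n$, the first reading gives zero, contrary to our choice.

To prove (b), recall that $|s|\le n<\ell$. Choose the values of the $\xi_{e,n}$, for $e\in[s]^2$, independently and uniformly at random. By (7), the probability that some $e\in[s]^2$ is not $n$-good is at most
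$$\binom n2\cdot\frac{2}{n^2+2}<1 .$$
Fix values for which every $e\in[s]^2$ is $n$-good. By Claim 2:

(8) The elements of $s$ begin stage $n$ in pairwise different blocks, and no variable in $\Gamma\cup\{\eta_n\}$ is read before stage $n$.

In particular, the addresses at the beginning of stage $n$ are unaffected by any change of these variables. Using these addresses, put $j=\rho_n(\beta)$ and $a=\{\rho_n(\alpha):\alpha\in A\}$. For $i\in a$ choose the offset $o_i$ so that all sums $S(m,d)$ for the blocks $P_i,P_j$ vanish, and choose the other $o_i$ arbitrarily. Giving $\eta_n$ this value defines $z'$.

By (8), the only pair from $[s]^2$ with one point in $P_i$ and one in $P_j$ is $\{\alpha,\beta\}$, where $\alpha\in A$ and $\rho_n(\alpha)=i$. So no variable of $\Gamma$ occurs in these sums. Hence stage $n$ is active for every $z''$ which agrees with $z'$ outside $\Gamma$, and then $A\subseteq A^I_n(z'')$ and $\beta\in B^I_n(z'')$. This proves the lemma. ∎

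**Theorem 3.2.** *Every nilpotent group $G$ with $|G|\ge\aleph_2$ has a minimal flow $Z$ of weight at most $\aleph_2$ such that $\mathrm Q(Z)$ holds.*

PROOF: The factors of the lower central series of $G$ are quotients of tensor powers of $G/G'$. Hence $|G/G'|\ge\aleph_2$. The divisible hull of $G/G'$ is a direct sum of at least $\aleph_2$ copies of $\mathbb Q$ and Prüfer groups, and $G/G'$ meets each summand nontrivially. Projecting onto $\aleph_2$ of the summands, we obtain a homomorphism
$$\pi:G\to D=\bigoplus_{i<\omega_2}D_i,$$
where each $D_i$ is countable abelian and $\pi(G)$ contains a nonzero element $c_i\in D_i$.

Choose $\varphi_i:D_i\to2$ taking both values on every set $\{y,y+c_i,y+2c_i\}$. For this, alternate the values along each coset of $\langle c_i\rangle$, repeating one value once if the coset has odd size.

To each variable $\zeta$ allot a finite set $J_\zeta\subseteq\omega_2$ and a map $\psi_\zeta$ from $2^{J_\zeta}$ onto the range of $\zeta$, with the sets $J_\zeta$ pairwise disjoint. Every $y\in D$ then determines an assignment
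$$z_y(\zeta)=\psi_\zeta\bigl(\langle\varphi_i(y_i):i\in J_\zeta\rangle\bigr).$$
Taking preimages under $\pi$ of the finitely many relevant sums $\sum k_ic_i$ with $k_i\in\{0,1,2\}$, we get:

(9) For every finite set $\Xi$ of variables there is a finite $E\subseteq G$ with the following property. If $y\in D$ and $z'$ agrees with $z_y$ outside $\Xi$, then $z'=z_{y+\pi(h)}$ for some $h\in E$.

Let $\mathrm{supp}(g)$ be the finite set of variables $\zeta$ such that $\pi(g)_i\ne0$ for some $i\in J_\zeta$. Then $z_{y+\pi(g)}$ agrees with $z_y$ outside $\mathrm{supp}(g)$. Put
$$\sigma(g)=\{e:\xi_{e,m}\in\mathrm{supp}(g)\text{ for some }m\}.$$
Clause (i) of Definition 2.1 is clear.

Let $\Omega$ be the space of all sequences $\langle(A_n,B_n):n\ge1\rangle$ of pairs of subsets of $\omega_2$, regarded as a Cantor cube. The group $G$ acts on $\Omega^D$, a compact space of weight $\aleph_2$, by
$$(g\theta)(y)=\theta(y+\pi(g)).$$
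Let $U^n_\alpha$ be the clopen set of those $\theta$ for which $\alpha$ lies in the component $A_n$ of $\theta(0)$. Define $V^n_\alpha$ in the same way from $B_n$. Using Lemma 3.1, define $\Theta\in\Omega^D$ by
$$\Theta(y)=\langle(A_n(z_y),B_n(z_y)):n\ge1\rangle .$$
Let $Z$ be a minimal subflow of the orbit closure of $\Theta$. We check (ii) and (iii) for the traces of these clopen sets on $Z$.

For (ii), let $E$ be given by (9) for $\Xi=\{\xi_{\{\alpha,\beta\},0}\}$. By Lemma 3.1(a), each $\theta$ in the orbit of $\Theta$ has a translate $h\theta$, with $h\in E$, outside $\bigcup_n(U^n_\alpha\cap V^n_\beta)$. As $E$ is finite, this is a closed condition on $\theta$, so it holds throughout $Z$. Thus finitely many translates of the closed set $R_{\alpha\beta}$ cover $Z$, and $R_{\alpha\beta}$ has nonempty interior in $Z$.

For (iii), let $F,A,\beta$ be as in that clause. Choose a finite $s$ containing $A$, $\beta$ and all points of the pairs in $\bigcup_{f\in F}\sigma(f)$. Choose $n\ge|s|$ above the levels of all variables in $\bigcup_{f\in F}\mathrm{supp}(f)$. By the assumption on $F$, every $\mathrm{supp}(f)$ with $f\in F$ is contained in the set $\Gamma$ of Lemma 3.1(b).

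Let $E$ be given by (9) for $\Xi=\{\eta_n\}\cup\{\xi_{e,n}:e\in[s]^2\}$. By Lemma 3.1(b), for each $\theta$ in the orbit of $\Theta$ there is $h\in E$ with
$$Fh\theta\subseteq V^n_\beta\cap\bigcap_{\alpha\in A}U^n_\alpha .$$
The existence of such an $h$ is again a closed condition on $\theta$, so it holds for any $\theta\in Z$. The point $x=h\theta$ then witnesses (iii). ∎

The theorem of the introduction follows. The flow $Z$ of Theorem 3.2 is infinite, and all its minimal extensions, among them $Z$ and $M(G)$, have the property Q. By Theorem 2.2 none of them is Cohen, and by Theorem 1.2 the weight of $Z$ is exactly $\aleph_2$.
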